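\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Coordination on Platforms:\\ Closed Forms and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chitiva and Hern\'andez solve in closed form a coordination game in which a platform selects the posts that users see. Their state is the sum of the posts and their authors are independent. We give a closed form for an arbitrary state. Up to a term in her own type, each user plays an explicit average of the forecasts that the coalitions containing her would make from their common knowledge. This formula holds for every state if and only if any two users' information is independent given their common knowledge. The condition covers independent authors on every network, as well as reply threads. For additive states we also solve the game when users know some types, and when they understand a feed rule that conditions on the author. No comparable formula exists for general priors. With generically correlated types, an exact formula needs $\Omega(2^n)$ symbols, and it needs $2^{\Omega(n/\log^3 n)}$ even when types are exchangeable. Finally, a platform with any influence can summarise a network by its numbers of readers only under independence and additivity.

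\medskip
\noindent\textbf{Keywords:} Social media platforms $\cdot$ information networks $\cdot$ coordination games $\cdot$ common knowledge

\noindent\textbf{JEL:} C72 $\cdot$ D82 $\cdot$ D85
\end{abstract}

\section{Introduction}

What a person does after reading her feed depends on the posts she is shown and on who else has seen them. In an election, the quantity she tries to track is often not a sum. It may be whether a majority has formed, or whether a protest will reach critical mass. The authors she reads may be answering one another. She may know some of them personally, and she may suspect that the platform hides posts for a reason.

\citet{CH}, henceforth CH, study a platform that steers a coordination game by choosing who reads whom. Their main theorem gives the equilibrium in closed form for every network, with each post weighted according to its number of readers. It has four assumptions: the state is the sum of the posts, authors are independent, no user knows the type of another, and users infer nothing from the way their feeds are selected. This paper determines how far the closed form extends without them.

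Our main result, Theorem~\ref{thm:main}, allows any state. A user acts as if she drew a random coalition around herself and used only what is common knowledge in it. The law of the coalition is explicit, and depends only on the number of users and the strength of the coordination motive. The formula is valid for all states exactly when the information of any two users is independent given their common knowledge. With independent authors, it says that a \emph{set} of posts is weighted according to the number of users who see all of them. The theorem of CH is the case in which only single posts matter.

We then relax the two assumptions on what users know. For the additive state, we solve the model with an arbitrary pattern of known types, which CH pose as a conjecture. We also solve it under rational expectations when the reach of a post depends on the type of its author.

One would most like a closed form with no restriction on the prior. Theorem~\ref{thm:lower} shows that no short one exists. With generically correlated types, any exact formula for collective action has length $\Omega(2^n)$, even for the additive state. The obstruction does not come from the size of the prior, since a nearly exponential bound holds when types are i.i.d.\ given an unknown population share.

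The results of CH about the platform fall into two groups. Their two extreme networks remain extreme for every increasing state, and for each user separately. By contrast, their theorem that only the numbers of readers matter cannot be extended. Theorem~\ref{thm:reach} shows that it holds only with independent types and an additive state.

\subsection{Related Literature}

The game is a beauty contest \citep{MS}, and uniqueness goes back to team theory \citep{MR}. For general information, the equilibrium is known as a series of higher-order expectations, which can be read as a Markov chain \citep{Samet,GM}, or as the inverse of a large matrix or operator \citep{LMO,BGKS}. Lemma~\ref{lem:resolvent} and the random walk in Section~\ref{sec:properties} are versions of these representations. What we add is an evaluation of the inverse with explicit scalar weights, the exact domain of that evaluation, and lower bounds outside it. \citet{HP} obtain a different reduction for linear Gaussian signals. The weight of a single post is due to \citet{HK}, and CH extend it to private types.

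Several tools come from elsewhere. We decompose the state as in \citet{Hoeffding} and \citet{ES}. Our condition on information is related to the lattice conditional independence of \citet{AP}, and our weights are beta integrals of the kind that \citet{Owen} uses for the Shapley value. The inference from a missing post follows the logic of \citet{Milgrom}. The lower bounds use long induced paths in the cube, as do hard instances for local search \citep{HGD}, and the spectrum of a two-component Gibbs sampler \citep{DKS}.

Section~\ref{sec:coord} characterises the equilibrium, Section~\ref{sec:platform} turns to the platform, and Section~\ref{sec:limits} gives the lower bounds. Section~\ref{sec:concl} concludes. The appendices contain the proofs.

\section{Coordination inside a Platform}\label{sec:coord}

The set of users is $N=\{1,\dots,n\}$, with $n\ge2$. Uncertainty is described by a finite probability space $\Omega$ whose points have positive probability. User $i$ has a type $t_i$ and writes a post $s_i$. Types, posts and the state $\theta$ are arbitrary real random variables. Payoffs are those of CH,
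\[
u_i=-(1-\alpha)\bigl(a_i-\beta_1\theta-\beta_2t_i\bigr)^2-\frac{\alpha}{n-1}\sum_{j\ne i}(a_i-a_j)^2,
\]
with $\alpha\in(0,1)$ and $\beta_1,\beta_2>0$.

The information of user $i$ is a partition of $\Omega$ that reveals $t_i$, and $\E_i$ is her conditional expectation. In the leading case, a network $G$ gives her a \emph{feed} $I_i\subseteq N$ containing $i$, and she observes $t_i$ and the posts $s_{I_i}=(s_k)_{k\in I_i}$. The \emph{reach} $r_k$ is the number of users other than $k$ who see $s_k$. The network is commonly known unless we say otherwise.

Authors are \emph{independent} if the pairs $(t_k,s_k)$ are independent across $k$. The state is \emph{additive} if it is a sum of functions of single posts. The \emph{baseline model} is that of CH. Types are i.i.d.\ on $\{\underline t,\overline t\}$ and posts lie in $\{\underline s,\overline s\}$. Given the types, posts are independent, with $\Pr(\overline s\mid\overline t)=\lambda$ and $\Pr(\underline s\mid\underline t)=\mu$ in $(\frac12,1)$. The state is $\theta=\sum_ks_k$.

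Throughout we write
\begin{gather*}
b=\frac{(1-\alpha)(n-1)}{\alpha},\qquad \gamma=\frac1{b+n}=\frac{\alpha}{n-1+\alpha},\qquad z=\beta_1\theta+\gamma\beta_2\sum_kt_k,\\
c(r)=\frac{b}{b+n-1-r}=\frac{(1-\alpha)(n-1)}{n-1-\alpha r}.
\end{gather*}

\subsection{Optimal Action}

Let $L=\sum_i(\Id-\E_i)$ and $W=b(b+L)^{-1}$, both acting on random variables. Collective action is $A=\sum_ia_i^*$.

\begin{lemma}\label{lem:resolvent}
The unique equilibrium is $a_i^*=\E_i[Wz]+b\gamma\beta_2t_i$. Moreover,
\[
A=(b+n)Wz-b\beta_1\theta=WY,\qquad\text{where }Y=\sum_i\E_i[\beta_1\theta+\beta_2t_i].
\]
\end{lemma}

The difficulty lies in computing $W$. For a coalition $C\subseteq N$, let $\E_C$ be the expectation given what is common knowledge among its members, that is, given the meet of their partitions.

\begin{definition}
Information \emph{commutes} if $\E_i\E_j=\E_j\E_i$ for all $i,j$. Equivalently, the information of any two users is independent given their common knowledge.
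\end{definition}

\begin{theorem}[Equilibrium by coalitions]\label{thm:main}
Fix $\alpha,\beta_1,\beta_2$, the prior and the users' information, and let
\[
\pi_m=(1-\alpha)\prod_{l=1}^{m-1}\frac{\alpha l}{n-1-\alpha l},\qquad m=1,\dots,n .
\]
The equilibrium is given, for every state $\theta:\Omega\to\mathbb R$, by
\begin{equation}\label{eq:main}
a_i^*=\sum_{C\ni i}\pi_{|C|}\,\E_C[z]+b\gamma\beta_2t_i\qquad(i\in N)
\end{equation}
if and only if information commutes.
\end{theorem}

The weights in \eqref{eq:main} sum to one. The user relies on her own information with weight $1-\alpha$, and otherwise on what she shares with a larger group. The condition of the theorem allows correlated posts, and also some forms of rational expectations.

\begin{lemma}\label{lem:cases}
Information commutes in each of the following cases.
\begin{enumerate}
\item[(a)] Authors are independent, and the network is arbitrary.
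\item[(b)] Posts form threads. That is, $(t_k,s_k)$ depends on the authors $j<k$ only through the posts to which $k$ replies, and a feed that contains a reply contains the posts it answers.
\item[(c)] Types and posts are as in the baseline model, users know the rule that maps type profiles to networks, and each user's feed and type reveal the profile.
\end{enumerate}
\end{lemma}

Case (c) includes the rules that broadcast only high types, broadcast only low types, show each user her own type, or show her the opposite type. These are the four type-dependent architectures that CH single out.

\subsection{Properties of the Optimal Action}\label{sec:properties}

Suppose that authors are independent and that $\theta$ is any function of the posts. Its Hoeffding decomposition is $\theta=\sum_{S\subseteq N}\theta_S$, where
\[
\theta_S=\sum_{J\subseteq S}(-1)^{|S\setminus J|}\,\E[\theta\mid s_J]
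\]
is the part of the state that is learnt only by reading all the posts in $S$. Define the \emph{joint reach} $r_S=|\{j:S\subseteq I_j\}|-1$, and let $\eta_k=\E[t_k\mid s_k]-\E[t_k]$.

\begin{corollary}\label{cor:indep}
With independent authors and any state $\theta(\bs)$,
\begin{align}
a_i^*&=\beta_1\sum_{S\subseteq I_i}c(r_S)\,\theta_S+\beta_2a_i^T,\label{eq:indep}\\
a_i^T&=(1-\alpha)t_i+\gamma\Bigl[\sum_{k\in N}\E[t_k]+\sum_{k\in I_i}c(r_k)\eta_k-(1-\alpha)\E[t_i\mid s_i]\Bigr].\notag
\end{align}
\end{corollary}

If $\theta=\sum_ks_k$, only the empty set and the singletons appear, and \eqref{eq:indep} is Theorem~1 of CH. If the state has interactions of order at most $d$, the sum has $O(n^d)$ terms.

\begin{example}[A majority vote]\label{ex:maj}
Let $n=3$, let posts be uniform on $\{-1,1\}$, and let the state be the majority position, $\theta=\frac12(s_1+s_2+s_3-s_1s_2s_3)$. In the cycle $G$, each user reads the next one. In $G'$, user 1 reads users 2 and 3, and user 2 reads user 1. Every post has reach one in both networks, but only in $G'$ does someone see all three. Hence $A(G')-A(G)=-\frac12\beta_1(1-\alpha)s_1s_2s_3$.
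\end{example}

The users of CH do not know the network. They see only their feed and the reach of each post in it. To cover this, give each user finitely many possible \emph{views}. A view lists her feed, the reach of each post in it, and anything else she knows about the network. It carries a belief about the network and the views of the others. This belief is consistent with the view and independent of types and posts, and need not come from a common prior.

Starting from a view $\phi$, consider the following walk. With probability $1-\alpha$ it stops. Otherwise it picks another user uniformly, draws her view from the current belief, and repeats. Let $J$ be the set of authors who appear in every feed visited, and let $w_S(\phi)=\Pr(S\subseteq J)$.

\begin{proposition}[Unknown network]\label{prop:views}
With independent authors and any state $\theta(\bs)$, the unique equilibrium is \eqref{eq:indep} with $w_S(\phi)$ in place of $c(r_S)$. For every non-empty subset $S$ of the feed,
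\[
c\Bigl(\max\Bigl\{0,\;n-1-\sum_{k\in S}(n-1-r_k)\Bigr\}\Bigr)\le w_S(\phi)\le c\Bigl(\min_{k\in S}r_k\Bigr).
\]
If every view whose feed contains $S$ lists $r_S$, then $w_S(\phi)=c(r_S)$.
\end{proposition}

Thus \eqref{eq:indep} holds for all such beliefs once the relevant joint reaches are displayed. For an additive state this requires no more than CH assume.

\subsection{Discussion of the Assumptions}

We now let users know more. Information need not commute in the next two results, but the additive state lets us solve the game one author at a time.

Suppose first that each user also knows the types of some authors, in a commonly known pattern. For author $k$, let $e_k$ users know only her post, $f_k$ only her type, and $d_k$ neither. Let $\rho$ be the correlation between a type and its post. A tilde denotes deviation from the mean.

\begin{proposition}[Known types]\label{prop:known}
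In the baseline model with any pattern of known types,
\[
a_i^*=\E[z]+\sum_k\E_i\bigl[\beta_1s_k^\circ+\gamma\beta_2t_k^\circ\bigr]+b\gamma\beta_2t_i,
\]
where $D_k=(b+d_k+e_k)(b+d_k+f_k)-e_kf_k\rho^2$ and
\begin{align*}
s_k^\circ&=\frac b{D_k}\Bigl[(b+d_k+e_k)\,\tilde s_k+f_k\,\E[\tilde s_k\mid t_k]\Bigr],\\
t_k^\circ&=\frac b{D_k}\Bigl[(b+d_k+f_k)\,\tilde t_k+e_k\,\E[\tilde t_k\mid s_k]\Bigr].
\end{align*}
\end{proposition}

CH conjecture that known types lead to a combination of the actions with private types and with commonly known types. Proposition~\ref{prop:known} gives the exact form. It need not lie between the two benchmarks. In both of them, the coefficient of $\tilde s_k$ in $s_k^\circ$ is $c(r_k)$, whereas it is strictly larger whenever $e_kf_k>0$.

Suppose next that users know the rule of the platform. Call a rule \emph{author-based} if, independently across authors, it draws $r_k$ from a law that depends on $t_k$ and then picks the $r_k$ readers uniformly. The author and her readers observe $(s_k,r_k)$. The other users observe that the post is missing. Let $z_k=\beta_1s_k+\gamma\beta_2t_k$, and define
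\[
\hat z_k=\E[z_k\mid s_k,r_k],\qquad z_k^0=\frac{\E[(1-c(r_k))z_k]}{\E[1-c(r_k)]},
\]
with $z_k^0=0$ if the post is always shown to everyone.

\begin{proposition}[Rational expectations]\label{prop:re}
In the baseline model with a commonly known author-based rule,
\[
a_i^*=\sum_{k\in N}z_k^0+\sum_{k\in I_i}c(r_k)\bigl(\hat z_k-z_k^0\bigr)+(1-\alpha)(z_i-\hat z_i)+b\gamma\beta_2t_i .
\]
\end{proposition}

This is the formula of CH with two changes. Reach becomes evidence about the author, and the prior mean is replaced by a sceptical mean $z_k^0$ that overweights the authors whom the platform tends to hide.

\section{Influencing Collective Actions}\label{sec:platform}

We return to users who draw no inference from the selection of their feeds. The platform knows the types but not the posts, so it evaluates networks with $\E_P=\E[\,\cdot\mid\bt]$. In $G_{\max}$, high types are read by everyone and low types by no one else. The network $G_{\min}$ reverses these roles.

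\begin{proposition}[Extreme networks]\label{prop:extreme}
Let types and posts be as in the baseline model, and let $\theta$ be any non-decreasing function of the posts. For every type profile, every system of views and every user $i$, the network $G_{\max}$ maximises $\E_P[a_i^*]$ and $G_{\min}$ minimises it. They are the unique maximiser and minimiser of $\E_P[A]$.
\end{proposition}

CH also prove that collective action depends on the network only through the reaches. Example~\ref{ex:maj} shows that this can fail. In fact it fails after any departure from additivity or independence, provided the platform has some influence.

\begin{theorem}[When the numbers of readers suffice]\label{thm:reach}
Let $n\ge3$ and fix $\alpha,\beta_1,\beta_2$. In the baseline model, allow any full-support prior on type profiles and any state $\theta(\bs)$. Suppose that the random variable $A$ is not the same for all networks. Then $A$ depends on the network only through $(r_k)_{k\in N}$ if and only if types are independent and the state is additive.
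\end{theorem}

\section{Correlated Types and the Limits of Closed Forms}\label{sec:limits}

Theorem~\ref{thm:main} shows that one particular formula fails when information does not commute. We now rule out every short formula. Fix a realisation $\omega$ and all the primitives except $\alpha$. By Lemma~\ref{lem:resolvent}, $A(\omega)$ is a rational function of $\alpha$. Its \emph{degree} is the larger of the degrees of its numerator and denominator in lowest terms.

The degree bounds the size of any exact solution. An expression built from $\alpha$ and constants by the four arithmetic operations must contain $\alpha$ at least that many times, however the constants depend on the other primitives. By Cramer's rule, a non-singular linear system that is affine in $\alpha$ and has $A(\omega)$ as an unknown needs at least that many equations. When information commutes, the eigenvalues of $L$ lie in $\{0,\dots,n\}$, so the degree is at most $n$ for every state.

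\begin{theorem}[Lower bounds]\label{thm:lower}
Take the baseline model, with $\theta=\sum_ks_k$, and let the type profile have a full-support prior $\Pi$.
\begin{enumerate}
\item[(i)] For $n\ge8$, there are a network and a realisation at which the degree is at least $\frac{77}{256}2^n-2$ for almost every $(\Pi,\lambda,\mu)$. The degree never exceeds $n2^{n+1}$.
\item[(ii)] There is a constant $\kappa>0$ with the following property. For all large $n$, there are a network and a realisation at which the degree is at least $2^{\kappa n/(\log n)^3}$ for almost every $(\Pi,\lambda,\mu)$ with $\Pi$ exchangeable.
\end{enumerate}
\end{theorem}

``Almost every'' refers to Lebesgue measure on the relevant family of parameters, so the bounds apply to priors arbitrarily close to the i.i.d.\ one. Under independence, CH reduce a system of $O(n2^n)$ equations to nine. By part (i), under generic correlation the system cannot be shortened by more than a factor of order $n$.

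Part (ii) covers the case in which types are i.i.d.\ given a share $p$ that users do not know. Such a prior is determined by the first $n$ moments of $p$, and these priors have non-empty interior among the exchangeable ones.

Rational expectations create the same obstruction when the rule may depend on the whole type profile. Let types be i.i.d., and let the platform choose the network of Theorem~\ref{thm:lower} with probability $q(\bt)$ and the complete network otherwise. Its choice is common knowledge, because under the first network every user either misses a post or sees one with reach below $n-1$. Users then play with the prior $\Pi(\bt)\propto q(\bt)\Pr(\bt)$, and every full-support $\Pi$ arises in this way. Hence Proposition~\ref{prop:re} has no short counterpart for general rules.

\section{Conclusions}\label{sec:concl}

The closed form of CH does not depend on the additive state. What it needs is that users' information be independent given their common knowledge. Under that condition the equilibrium is an explicit average over coalitions, and for generic priors no formula of comparable degree exists. Additivity is needed for a different conclusion, that the platform can ignore who reads a post.

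Some questions remain. We do not know whether the bound for exchangeable priors can be raised to $2^{\Omega(n)}$. Both bounds allow a null set of exceptions, and they concern exact solutions only, since iterated best responses approximate the equilibrium at a geometric rate. Propositions~\ref{prop:known} and~\ref{prop:re} use the additive state. Finally, we have not addressed the open problems of CH on welfare-maximising networks.

\appendix

\section{Supplementary Materials for Section~\ref{sec:coord}}

\subsection{Proof of Lemma~\ref{lem:resolvent}}

Payoffs are strictly concave in the own action, and the best response is
\begin{equation}\label{eq:br}
a_i=(1-\alpha)\E_i[\beta_1\theta+\beta_2t_i]+\frac{\alpha}{n-1}\sum_{j\ne i}\E_i[a_j].
\end{equation}
This map is a contraction of modulus $\alpha$ in the supremum norm, so it has a unique fixed point. Since $(n-1)/\alpha=b+n-1$, the system is equivalent to
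\begin{equation}\label{eq:br2}
(b+n)a_i=b\,\E_i[\beta_1\theta+\beta_2t_i]+\E_i\Bigl[\sum_ja_j\Bigr].
\end{equation}
Each $\E_i$ is an orthogonal projection in $L^2(\Omega)$, so $L$ is positive semidefinite and $W$ is well defined. Put $V=Wz$ and $a_i=\E_iV+b\gamma\beta_2t_i$. Then $\sum_i\E_iV=(n-L)V=(b+n)V-bz$, so $\sum_ia_i=(b+n)V-b\beta_1\theta$. Substitution verifies \eqref{eq:br2}. Summing \eqref{eq:br2} over $i$ gives $(b+L)A=bY$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

As $\theta$ ranges over all random variables, so does $z$. By Lemma~\ref{lem:resolvent}, we must show that information commutes if and only if
\begin{equation}\label{eq:op}
\E_iW=\sum_{C\ni i}\pi_{|C|}\E_C\qquad\text{for all }i.
\end{equation}
Here $\E_C$ is the orthogonal projection onto the intersection of the ranges of the $\E_j$, $j\in C$. For $0\le d\le m$, define
\[
q_{m,d}=\int_0^1bu^{b-1}(1-u)^du^{m-d}\,du=\frac{b\;d!}{\prod_{l=0}^{d}(b+m-l)} .
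\]
Then $\pi_m=q_{n-1,m-1}$. Also $(b+m)q_{m,0}=b$, and $(b+m)q_{m,d}=d\,q_{m-1,d-1}$ for $d\ge1$.

\medskip\noindent\textbf{Step 1: Sufficiency.} Commuting projections have a common eigenbasis. Let $f$ belong to it, and let $R=\{j:\E_jf=f\}$. Then $Lf=(n-|R|)f$ and $\E_Cf=\mathbf 1\{C\subseteq R\}f$. If $i\notin R$, both sides of \eqref{eq:op} annihilate $f$. If $i\in R$, the left side multiplies $f$ by $b/(b+n-|R|)$. By the binomial theorem, the right side multiplies it by
\[
\sum_{i\in C\subseteq R}\pi_{|C|}=\int_0^1bu^{b-1}u^{n-|R|}\,du=\frac b{b+n-|R|}.
\]

\medskip\noindent\textbf{Step 2: A trace inequality.} Let $P_1,\dots,P_m$ be any orthogonal projections on a Euclidean space $\mathcal H$. Let $\mathcal H_D$ be the intersection of the ranges of the $P_j$, $j\in D$, with $\mathcal H_\emptyset=\mathcal H$. Put $K=b+\sum_j(\Id-P_j)$. We claim that
\begin{align}
\tr(bK^{-1})&\ge\sum_{D}q_{m,|D|}\dim\mathcal H_D,\label{eq:tr1}\\
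\tr(bP_jK^{-1})&\ge\sum_{D\ni j}q_{m-1,|D|-1}\dim\mathcal H_D,\label{eq:tr2}
\end{align}
and that equality in \eqref{eq:tr2} forces $P_j$ to commute with every $P_l$.

We use induction on $m$. For $m=0$, \eqref{eq:tr1} is an equality. For $m\ge1$, fix $j$ and let $Q_l$ be the projection onto $\mathcal H_{\{j,l\}}$. On $\mathcal H_{\{j\}}$ define
\[
K_j=b+\sum_{l\ne j}(\Id-P_jP_lP_j),\qquad K_j'=b+\sum_{l\ne j}(\Id-Q_l).
\]
The operator $K_j$ is the compression of $K$ to $\mathcal H_{\{j\}}$. Restricting the maximum in $\langle x,K^{-1}x\rangle=\max_y\{2\langle x,y\rangle-\langle y,Ky\rangle\}$ to this subspace gives $P_jK^{-1}P_j\succeq K_j^{-1}$ there. Moreover,
\begin{equation}\label{eq:square}
P_jP_lP_j-Q_l=(P_lP_j-Q_l)^*(P_lP_j-Q_l)\succeq0,
\end{equation}
so $K_j\preceq K_j'$. Therefore
\[
\tr(bP_jK^{-1})\ge\tr(bK_j^{-1})\ge\tr\bigl(b(K_j')^{-1}\bigr).
\]
Applying \eqref{eq:tr1} to the $m-1$ projections $Q_l$ on $\mathcal H_{\{j\}}$ yields \eqref{eq:tr2}.

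Equality in \eqref{eq:tr2} requires $K_j=K_j'$. By \eqref{eq:square}, each $P_lP_j$ then equals $Q_l$ and is self-adjoint, so $P_l$ and $P_j$ commute.

Finally, $(b+m)K^{-1}=\Id+\sum_jP_jK^{-1}$. Taking traces, and using \eqref{eq:tr2} and the recursion for $q_{m,d}$, gives \eqref{eq:tr1}.

\medskip\noindent\textbf{Step 3: Necessity.} Taking traces in \eqref{eq:op} gives equality in \eqref{eq:tr2} for the projections $\E_1,\dots,\E_n$ and every index. By Step~2 they commute. \qed

\subsection{Proofs of Lemma~\ref{lem:cases} and Corollary~\ref{cor:indep}}

\begin{proof}[Proof of Lemma~\ref{lem:cases}]
In case (b), let the parents of $s_k$ be the posts it answers. Let the parents of $t_k$ be those posts together with $s_k$. The joint law is the product of the laws of the variables given their parents. The set of variables that a user observes is closed under taking parents, and the marginal law of any closed set is the product of its own factors. For two closed sets $X$ and $X'$, the marginal laws therefore satisfy $p_{X\cup X'}\,p_{X\cap X'}=p_X\,p_{X'}$. So $X$ and $X'$ are independent given $X\cap X'$, and both $\E_i\E_j$ and $\E_j\E_i$ equal the expectation given $X\cap X'$.

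Case (a) is case (b) with no replies. In case (c), every user knows $\bt$, and we apply (a) conditionally on each profile.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
Independence gives $\E_i[\E[\theta\mid s_J]]=\E[\theta\mid s_{J\cap I_i}]$, and hence $\E_i\theta_S=\mathbf 1\{S\subseteq I_i\}\theta_S$. Thus $L\theta_S=(n-1-r_S)\theta_S$ and $W\theta_S=c(r_S)\theta_S$.

Write $t_k=\E[t_k]+\eta_k+\xi_k$, where $\xi_k=t_k-\E[t_k\mid s_k]$. Then $\E_i\eta_k=\mathbf 1\{k\in I_i\}\eta_k$ and $\E_i\xi_k=\mathbf 1\{i=k\}\xi_k$. So $W\eta_k=c(r_k)\eta_k$ and $W\xi_k=(1-\alpha)\xi_k$. Substitute into Lemma~\ref{lem:resolvent} and use $b\gamma+(1-\alpha)\gamma=1-\alpha$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:views}--\ref{prop:re}}

\begin{proof}[Proof of Proposition~\ref{prop:views}]
The best response is \eqref{eq:br}, averaged over the user's belief. It remains a contraction, and by linearity we may treat each term separately.

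The term $a_i^T$ uses only the feed and its reaches. It satisfies its part of \eqref{eq:br} in every network, and so also after averaging. For the term $\theta_S$, let $Q(\phi,\psi)$ be the transition probability of the walk given that it continues, and let $I(\phi)$ be the feed. Conditioning on the first step gives
\[
w_S(\phi)=\mathbf 1\{S\subseteq I(\phi)\}\Bigl[1-\alpha+\alpha\sum_\psi Q(\phi,\psi)w_S(\psi)\Bigr].
\]
This is exactly the best-response equation for the strategies $w_S(\phi)\theta_S$.

From a view that contains $S$, the next view contains $S$ with probability equal to the expected value of $r_S/(n-1)$. If it does, it lists the same reaches for the posts in $S$. These reaches confine $r_S$ between the two arguments of $c$ in the statement. The bounds follow from
\[
\sum_{m\ge0}(1-\alpha)\Bigl(\frac{\alpha r}{n-1}\Bigr)^m=c(r).
\]
If $r_S$ is listed, it stays constant as long as the views contain $S$, and the same sum gives $w_S=c(r_S)$.
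\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
Drop the index $k$, and let $P_s=\E[\,\cdot\mid s]$ and $P_t=\E[\,\cdot\mid t]$. On centred functions of $(t,s)$, independence across authors gives
\[
b+L=b+d+e(\Id-P_s)+f(\Id-P_t).
\]
Both variables are binary, so regressions are linear and $P_sP_t\tilde s=\rho^2\tilde s$. Hence
\[
(b+L)\tilde s=(b+d+f)\tilde s-fP_t\tilde s,\qquad (b+L)P_t\tilde s=(b+d+e)P_t\tilde s-e\rho^2\tilde s .
\]
It follows that $(b+L)s^\circ=b\tilde s$, that is, $W\tilde s=s^\circ$. Symmetrically, $W\tilde t=t^\circ$. Now apply Lemma~\ref{lem:resolvent}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:re}]
Include the audiences in $\Omega$. The triples of type, post and audience are independent across authors, so we fix one author and drop her index. Let
\[
V=z^0+c(r)(\hat z-z^0)+(1-\alpha)(z-\hat z).
\]
The author knows $V$. Given $r$, the identity of the readers is uninformative, so a reader's forecast of $V$ is $z^0+c(r)(\hat z-z^0)$.

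A non-reader reweights the prior by $n-1-r$. Since $(n-1-r)c(r)=b(1-c(r))$, the definition of $z^0$ gives $\E[(n-1-r)(V-z^0)]=0$. Her forecast is therefore $z^0$. Summing the forecast errors,
\[
LV=(n-1)(1-\alpha)(z-\hat z)+(n-1-r)c(r)(\hat z-z^0).
\]
Since $(b+n-1)(1-\alpha)=b=(b+n-1-r)c(r)$, we obtain $(b+L)V=bz$. Add these forecasts over authors and apply Lemma~\ref{lem:resolvent}.
\end{proof}

\section{Supplementary Materials for Section~\ref{sec:platform}}

\subsection{Proof of Proposition~\ref{prop:extreme}}

Let $H$ be the set of high types, and put $\Theta(J)=\E_P\bigl[\E[\theta\mid s_J]\bigr]$. This is the mean of $\theta$ when the posts in $J$ are drawn given their authors' types and the others are drawn from the prior, all independently. As $\theta$ is non-decreasing, $\Theta$ weakly rises when a high type joins $J$ and weakly falls when a low type does.

Since $\E[\theta\mid s_J]=\sum_{S\subseteq J}\theta_S$, Proposition~\ref{prop:views} shows that the coefficient of $\beta_1$ in $\E_P[a_i^*]$ is the mean of $\Theta(J)$ over the walk. With probability $1-\alpha$ the walk stops at once, and then $J=I_i\ni i$. This mean is therefore at most
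\[
(1-\alpha)\Theta(H\cup\{i\})+\alpha\Theta(H).
\]
Under $G_{\max}$ the bound is attained. Indeed, $I_i=H\cup\{i\}$, the posts in $H$ display reach $n-1$, and a low type's own post displays reach $0$. So $J=H$ whenever the walk moves.

The network affects $\E_P[a_i^T]$ only through $\sum_{k\in I_i}c(r_k)\E_P[\eta_k]$. Here $c$ is positive and increasing, and $\E_P[\eta_k]$ is positive for high types and negative for low types. So $G_{\max}$ maximises this term too. Its sum over users is $\sum_k(1+r_k)c(r_k)\E_P[\eta_k]$, which is maximised only by $G_{\max}$. The argument for $G_{\min}$ is symmetric. \qed

\subsection{Proof of Theorem~\ref{thm:reach}}

Sufficiency follows by summing \eqref{eq:indep} over users. For necessity, suppose that $A$ depends only on the reaches. By Lemma~\ref{lem:resolvent}, so does $V_G=W_Gz$.

Write $P_i^I=\E[\,\cdot\mid t_i,s_I]$. For $k\ne i$, let $\Delta_i^k=P_i^N-P_i^{N\setminus\{k\}}$, which is an orthogonal projection. Let $L_0$ and $V_0$ refer to the complete network, and note that $L_0$ annihilates every function of $\bs$. We use two facts.
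\begin{itemize}
\item[(F1)] The law of $(\bt,\bs)$ has full support. So a function that is determined by each of two sets of coordinates is determined by their intersection.
\item[(F2)] If $s_k$ or $t_k$ is independent of $s_{-k}$, then $(t_k,s_k)$ is independent of $(t_{-k},s_{-k})$. The reason is that $\lambda+\mu>1$. The matrix of the joint law is thus obtained from that of $(t_k,t_{-k})$ by multiplying by invertible matrices, so one has rank one only if the other does.
\end{itemize}

\medskip\noindent\textbf{Step 1: Three networks.} Fix distinct users $i,k,l$, and delete two links from the complete network in three ways. In the first, $i$ misses $k$ and $l$. In the second, $l$ misses $k$ and $k$ misses $l$. In the third, $i$ misses $k$ and $k$ misses $l$. The reaches agree, so the three networks have the same $V$. Hence $R=bz-(b+L_0)V$ satisfies
\begin{equation}\label{eq:three}
R=\bigl(P_i^N-P_i^{N\setminus\{k,l\}}\bigr)V=\Delta_l^kV+\Delta_k^lV=\Delta_i^kV+\Delta_k^lV .
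\end{equation}
The first expression involves no type but $t_i$, and the second none but $t_k$ and $t_l$. By (F1), $R$ is a function of $\bs$. Likewise $\varphi:=\Delta_l^kV=\Delta_i^kV$ is a function of $\bs$, and hence so is $\psi:=\Delta_k^lV=R-\varphi$.

Comparing the first and third expressions gives $\psi=(P_i^{N\setminus\{k\}}-P_i^{N\setminus\{k,l\}})V$, which does not depend on $s_k$. Exchanging the roles of $k$ and $l$ shows that $\varphi$ does not depend on $s_l$.

Since $L_0R=0$, we have $V_0=V+(\varphi+\psi)/b$. Both $\Delta_i^k$ and $\Delta_l^k$ fix $\varphi$ and annihilate $\psi$, so
\[
\Delta_i^kV_0=\Delta_l^kV_0=(1+1/b)\varphi .
\]
Now let $i$ and $l$ vary. We find that $F_k:=\Delta_i^kV_0$ is the same for all $i\ne k$ and is a function of $s_k$ alone. By its definition, $\E[F_k\mid t_i,s_{-k}]=0$ for all $i\ne k$.

\medskip\noindent\textbf{Step 2: All networks.} Put $U=V_0-\sum_kF_k$ and $U_i=P_i^NU$. For $k\ne i$ we have $\Delta_i^kU=0$, so by (F1) $U_i$ is a function of $(t_i,s_i)$. For every feed $I\ni i$, it follows that $P_i^IU=U_i$. Also $P_i^IF_k=\mathbf 1\{k\in I\}F_k$. Hence $L_GU=L_0U$ and $L_GF_k=(n-1-r_k)F_k$ for every network, which gives
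\[
V_G=U+\sum_kc(r_k)F_k .
\]
The network affects $A$, so $F_j\ne0$ for some $j$. Since $s_j$ is binary and $\E[F_j\mid s_{-j}]=0$, the post $s_j$ is independent of $s_{-j}$. By (F2), author $j$ is independent of the others.

Let $g=\E[U\mid\bs]$, which equals $\E[U_i\mid\bs]$ for every $i$. Taking $i=j$ shows that $g$ depends only on $s_j$. Taking $i\ne j$ shows that it does not depend on $s_j$. So $g$ is constant.

\medskip\noindent\textbf{Step 3: Independence.} Write $U_i=U_i^0(s_i)+\delta_i(s_i)t_i$. Fix a profile $\bs$ and let $Z=\{i:\delta_i(s_i)=0\}$.

If $i\notin Z$, then $\E[t_i\mid s_i,s'_{-i}]=(g-U_i^0(s_i))/\delta_i(s_i)$ for every $s'_{-i}$. Observing $s_i$ multiplies the odds of $t_i$ by a fixed positive factor, so $t_i$ is independent of $s_{-i}$. By (F2), author $i$ is independent of the others.

It remains to show that $Z$ is empty. From $(b+L_0)V_0=bz$ we obtain
\[
(b+n)U=bz-b\sum_kF_k+\sum_iU_i .
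\]
Let $T_Z=\sum_{i\in Z}t_i$. Given $\bs$, the right side is $b\gamma\beta_2T_Z$ plus a function of the types outside $Z$, which are independent of $T_Z$. Therefore
\[
b\gamma\beta_2\Var(T_Z\mid\bs)=(b+n)\sum_{i\in Z}\Cov(U,t_i\mid\bs)=(b+n)\sum_{i\in Z}\Cov(U_i,t_i\mid\bs)=0 .
\]
By full support, $Z=\emptyset$. Thus types are independent.

\medskip\noindent\textbf{Step 4: Additivity.} Since $\E[L_0V_0\mid\bs]=0$, we have $\E[z\mid\bs]=\E[V_0\mid\bs]$. This reads
\[
\beta_1\theta+\gamma\beta_2\sum_k\E[t_k\mid s_k]=g+\sum_kF_k(s_k),
\]
so $\theta$ is additive. \qed

\section{Supplementary Materials for Section~\ref{sec:limits}}

Shifting types or posts shifts all actions by a constant, and rescaling them changes $\beta_1$ and $\beta_2$. We may therefore let both take values in $\{0,1\}$. The map from $\alpha$ to $b$ is a M\"obius transformation, so we may compute degrees in $b$. Write $\tau(x)=\sum_kx_k$ for $x\in\{0,1\}^n$.

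\subsection{Passing to a Degenerate Prior}

Fix a network, and let $\mathcal P$ be either the family of all full-support priors or that of the exchangeable ones. An \emph{update by user $i$} keeps the coordinates of $x$ in $I_i$ and redraws the others from the prior, conditionally on those kept.

\begin{lemma}\label{lem:limit}
Let $\Pi_\varepsilon\in\mathcal P$ and $x_0\in X\subseteq\{0,1\}^n$. Suppose that, as $\varepsilon\to0$, the update by each user $i$ from each $x\in X$ converges to a law $K_i(x,\cdot)$ on $X$. Put
\[
L_*=\sum_i(\Id-K_i),\qquad v(b)=\bigl((b+L_*)^{-1}\tau\bigr)(x_0).
\]
If $v$ has at least $M$ poles in $[-n,0)$, counted with multiplicity, then the degree at the realisation $\bt=\bs=x_0$ is at least $M$ for almost every $(\Pi,\lambda,\mu)\in\mathcal P\times(\frac12,1)^2$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be this realisation and let $m_j=(L^{j+1}Y)(\omega_0)$. Neither $L$ nor $Y$ depends on $b$. By Lemma~\ref{lem:resolvent}, for large $b$,
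\[
A(\omega_0)=Y(\omega_0)+\sum_{j\ge0}(-b)^{-j-1}m_j .
\]
By Kronecker's theorem, the degree of a rational function with such an expansion equals the rank of the Hankel matrix $(m_{i+j})_{i,j\ge0}$ \citep[Chapter~XV]{Gant}. Each minor of this matrix is a rational function of $(\Pi,\lambda,\mu)$. It is thus enough to find an $M\times M$ minor that does not vanish identically.

Take $\Pi=\Pi_\varepsilon$ and let $\lambda,\mu\to1$. From any realisation with $\bt=\bs$, the stochastic matrix $\E_i$ converges to the update by $i$, which preserves $\bt=\bs$. Then let $\varepsilon\to0$. Each $m_j$ converges to $(L_*^{j+1}Y_*)(x_0)$, where $Y_*=\beta_1(n-L_*)\tau+\beta_2\tau$. These limits are the coefficients of the rational function
\[
b\bigl((b+L_*)^{-1}Y_*\bigr)(x_0)=b\Bigl[\bigl(\beta_1(b+n)+\beta_2\bigr)v(b)-\beta_1\tau(x_0)\Bigr].
\]
The factor that multiplies $v$ does not vanish on $[-n,0)$, so this function has degree at least $M$. Some $M\times M$ minor therefore has a non-zero limit.
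\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(i)}

The sum of the ranges of the $\E_i$ contains $Y$, is invariant under $L$, and has dimension at most $n2^{n+1}$. This gives the upper bound.

For the lower bound, let user $i$ see every post except that of user $i+1$, modulo $n$. Each coordinate is then redrawn by exactly one user. \citet{AK} show that, for $n\ge8$, the cube $\{0,1\}^n$ contains a chordless cycle with at least $\frac{77}{256}2^n$ vertices. Deleting one vertex leaves an induced path $X=\{x_0,\dots,x_M\}$ with $M\ge\frac{77}{256}2^n-2$.

Let $\Pi_\varepsilon$ be proportional to $\varepsilon^{M-j}$ at $x_j$ and to $\varepsilon^{M+1}$ off the path. Because the path is induced, the only neighbour of $x_j$ with a larger weight is $x_{j+1}$. In the limit, one update moves $x_j$ to $x_{j+1}$, the others leave it fixed, and $x_M$ is absorbing. So $v_j=((b+L_*)^{-1}\tau)(x_j)$ satisfies
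\[
v_M=\frac{\tau(x_M)}b,\qquad v_j=\frac{\tau(x_j)+v_{j+1}}{b+1}\quad(j<M).
\]
At $b=-1$, the numerator of $v_{M-1}$ is $\tau(x_{M-1})-\tau(x_M)=\pm1$. So $v_{M-1}$ has a simple pole there, and each earlier step raises the order by one. Hence $v_0$ has a pole of order $M$ at $-1$, and Lemma~\ref{lem:limit} applies. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

We build many small groups of users, each contributing a different irrational eigenvalue. One further user couples them, so that all subset sums of these eigenvalues produce poles.

\medskip\noindent\textbf{Step 1: One group.} Fix an integer $\bar q\ge3$ and put $h=2\bar q^3$. For each odd prime $q\le\bar q$, choose an integer $0\le k_q<q$, not all zero. Split a set of $h$ sites into two equal \emph{halves}, and also into \emph{cells}, as follows. There are $2k_q$ cells of size $q$. Of these, $k_q$ have $(q+1)/2$ sites in the first half and $k_q$ have $(q-1)/2$. The remaining sites, of which there are at least two, form cells of size two with one site in each half. Choose a \emph{home site} in a cell of size two.

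Let $B_1$ and $B_2$ be the operators that average over halves and over cells, and put $\Lambda=2-B_1-B_2$. Let $y$ equal $1$ on the first half and $-1$ on the second. On a cell of size $q$ we have $B_2y=\pm1/q$, and on a cell of size two $B_2y=0$. Therefore
\[
B_1B_2y=\sigma^2y,\qquad\text{where }\sigma^2=\frac2h\sum_q\frac{k_q}q\in(0,1].
\]
It follows that $y+B_2y/\sigma$ is an eigenvector of $\Lambda$ with eigenvalue $1-\sigma$. The constant function has eigenvalue $0$. Neither vanishes at the home site.

\medskip\noindent\textbf{Step 2: Independent eigenvalues.} Let $Q$ be the product of the odd primes up to $\bar q$. The $Q-1$ choices of $(k_q)$ give positive integers $\sum_qk_qQ/q$ below $\bar qQ$, and these are distinct by the Chinese remainder theorem. At most $\sqrt{\bar qQ}$ such integers share a square-free part. So the values of $\sigma^2$ fall into at least $(Q-1)/\sqrt{\bar qQ}$ classes modulo rational squares.

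By Chebyshev's estimate, $\log Q$ is at least a constant multiple of $\bar q$. Some $\bar q=O(\log n)$ therefore gives more than $n$ classes. Square roots of positive rationals from distinct classes are linearly independent over $\mathbb Q$ \citep{Bes}. We can thus choose
\[
m=\Bigl\lfloor\frac{n-2}{h}\Bigr\rfloor=\Omega\Bigl(\frac{n}{\log^3n}\Bigr)
\]
groups such that $1,\sigma_1,\dots,\sigma_m$ are linearly independent. For large $n$ we have $m\ge2$.

\medskip\noindent\textbf{Step 3: The network and the prior.} Identify the sites of the groups with distinct users, and call two further users the \emph{leader} and the \emph{spare}. A group has at most $h$ halves and cells in all. Assign each of them to a different member of the next group, cyclically. That member sees every post except those in the assigned set. The leader sees only her own post and those of the $m$ home sites. Everyone else sees all posts.

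Let $x_0$ equal one at the leader, the spare and the home sites, and zero elsewhere, so that $\tau(x_0)=m+2$. Let $\Pi_\varepsilon(x)$ be proportional to $1$ if $\tau(x)\in\{m,n\}$, to $\varepsilon$ if $\tau(x)=m+2$, and to $\varepsilon^2$ otherwise. This prior is exchangeable.

Let $X_0$ consist of the profiles that agree with $x_0$ outside the groups and have a single one in each group. Let $X=X_0\cup\{x:\tau(x)\in\{m,n\}\}$. The limiting updates are as follows.
\begin{itemize}
\item From $X_0$, redrawing a half or a cell can only reach totals between $m+1$ and $m+2+h<n$. The total therefore stays at $m+2$. If the redrawn set contains the one of its group, that one moves to a uniform site of the set.
\item At $x_0$ the leader sees $m+1$ ones, and her update leads to total $n$. At any other point of $X_0$ she sees at most $m$ ones, and her update leads to total $m$.
\item Totals $m$ and $n$ never change. Every user sees at least $m+1$ coordinates, so no update connects them.
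\end{itemize}

\medskip\noindent\textbf{Step 4: The poles.} Identify $X_0$ with the product of the groups, and let $\Lambda_*$ be the sum of the operators $\Lambda$, each acting on its own factor. By Step~3, the restriction $f$ of $(b+L_*)^{-1}\tau$ to $X_0$ satisfies
\[
(b+1+\Lambda_*)f=m+2+\frac{m+(n-m)\mathbf 1_{\{x_0\}}}{b}.
\]
The matrix $\Lambda_*$ is symmetric. Let $(\chi)$ be an orthonormal eigenbasis, with eigenvalues $\ell_\chi$. Then
\[
v(b)=\frac{m+2+m/b}{b+1}+\frac{n-m}b\sum_\chi\frac{\chi(x_0)^2}{b+1+\ell_\chi}.
\]
For each non-empty $J\subseteq\{1,\dots,m\}$, a product of the eigenvectors from Step~1 has eigenvalue $\sum_{g\in J}(1-\sigma_g)$ and does not vanish at $x_0$. By Step~2, these eigenvalues are distinct and lie in $(0,m]$. The coefficients $\chi(x_0)^2$ are non-negative, so nothing cancels, and $v$ has at least $2^m-1$ poles in $[-m-1,-1)$. Lemma~\ref{lem:limit} completes the proof. \qed

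\end{document}
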